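\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MF}{\textsf{Max-Flow}\xspace}
\newcommand{\STMF}{\textsf{ST-Max-Flow}\xspace}
\newcommand{\APMF}{\textsf{All-Pairs Max-Flow}\xspace}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\flow}{flow}

\title{A Short Proof of the Conditional Lower Bound\\ for All-Pairs Max-Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krauthgamer and Trabelsi [ICALP 2017] considered the task of computing the
maximum-flow values from a set of sources $S$ to a set of sinks $T$ in a
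directed graph with $n$ nodes, $m=O(n)$ edges, and capacities in
$\{1,\dots,n\}$. They proved that an $O((\card{S}\card{T}m)^{1-\varepsilon})$-time
algorithm for it would beat exhaustive search for MAX-CNF-SAT by an exponential
factor. We give a simpler proof of this theorem, for its entire range of
parameters. Our network has one node per partial assignment, one node per clause,
and one additional node. Its source-sink flow values are given by an exact
formula, which is proved by exhibiting a flow and a cut in a few lines each.
\end{abstract}

\section{Introduction}

In the maximum $st$-flow problem, denoted \MF, the input is a directed graph with
$n$ nodes, $m$ edges and integer edge capacities, and the goal is to find the
largest value of a flow from a source $s$ to a sink $t$. This paper is about the
two versions below, in which many such values are requested in one graph. We
write $[k]=\{1,\dots,k\}$.

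\begin{definition}[\STMF]
The input is a directed graph with edge capacities and two sets of nodes $S$ and
$T$. The output is the maximum $st$-flow value for each $s\in S$ and $t\in T$
with $s\neq t$.
\end{definition}

\begin{definition}[\APMF]
This is the case of \STMF in which $S$ and $T$ both consist of all the nodes.
\end{definition}

For polynomially bounded capacities, \MF takes time $m^{1+o(1)}$~\cite{CKL22}, so
treating each pair separately solves \STMF in time $\card{S}\card{T}m^{1+o(1)}$.
The evidence that this is optimal in sparse graphs is a reduction from
MAX-CNF-SAT: given a CNF formula with $n'$ variables and $m'$ clauses, find the
largest number of clauses that a single assignment satisfies. Solving this
problem in time $2^{(1-\delta)n'}\poly(n',m')$ for a fixed $\delta>0$ would solve
$k$SAT in the same time for every $k$, which is what the Strong Exponential Time
Hypothesis (SETH)~\cite{IP01} asserts to be impossible.

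\subsection{Prior Work}

Abboud, Vassilevska Williams, and Yu~\cite{AVY15} reduced MAX-CNF-SAT to the
single-source version of \MF, and obtained a conditional lower bound of
$n^{2-o(1)}$ in sparse graphs. Following Williams~\cite{Wil05}, they split the
variables into two sets and list the assignments to each. Krauthgamer and
Trabelsi~\cite{KT18} handled a split into three sets, and thereby proved the bound
$(\card{S}\card{T}m)^{1-o(1)}$ for \STMF, which is $n^{3-o(1)}$ for \APMF.

Their construction was later adapted to undirected graphs with node
capacities~\cite{AKT20,Tra25}. A separate line of reductions, from $4$-Clique,
gives lower bounds for dense graphs~\cite{AGI19,HLSW23}, but not the cubic bound
for sparse ones. We know of no earlier proof of the theorem of~\cite{KT18} that is
simpler than the original.

Preprints from October 2026 announce subexponential algorithms for $3$SAT, and
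hence a refutation of SETH (see the discussion in~\cite{ALP26}). We make no use of
these results. They concern clauses of bounded width
(cf.~\cite[Remark~1.6]{Tra26}), whereas the reduction below applies to formulas
with any number of clauses of any width.

\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{KT18}. The statement below
includes both their formal version, which is for $m'=O(n')$, and the version for
general $m'$ that appears in their abstract. Assuming $\varepsilon<1$ loses
nothing, as $\varepsilon$ can always be decreased.

\begin{theorem}\label{ST}
Fix $\varepsilon\in(0,1)$ and $c_1,c_2\in[0,1]$. Suppose that \STMF has an
algorithm with running time $O((\card{S}\card{T}m)^{1-\varepsilon})$ on instances
with $n$ nodes, $m=O(n)$ edges, capacities in $[n]$,
$\card{S}=\tilde\Theta(n^{c_1})$ and $\card{T}=\tilde\Theta(n^{c_2})$. Then
MAX-CNF-SAT has an algorithm with running time
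$2^{(1-\varepsilon)n'}\poly(n',m')$. In particular, for $m'=O(n')$ the running
time is $O(2^{(1-\delta)n'})$ with $\delta=\varepsilon/2$, and SETH is false.
\end{theorem}

Here $\tilde\Theta$ hides polylogarithmic factors. The proof, in
Section~\ref{Reduction}, calls the assumed algorithm only on acyclic graphs whose
paths have at most four edges, with $\card{S}=\lceil n^{c_1}\rceil$ and
$\card{T}=\lceil n^{c_2}\rceil$. Taking $c_1=c_2=1$ therefore gives the all-pairs
bound of~\cite{KT18}.

\begin{theorem}\label{AllPairs}
The conclusion of Theorem~\ref{ST} also holds if \APMF has an
$O((n^2m)^{1-\varepsilon})$-time algorithm on graphs with $n$ nodes, $m=O(n)$
edges, and capacities in $[n]$.
\end{theorem}

\paragraph*{The Idea and Its Sources}
Let $\alpha,\beta,\gamma$ range over the assignments to three sets of variables.
We start from a known network for two sets: $\alpha$ sends flow to the clauses it
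fails to satisfy, and each $\beta$ collects flow from the clauses that it also
fails to satisfy. This type of network goes back to~\cite{AVY15}, and we use it in
essentially the form given by Dahlgaard~\cite[Section~4]{Dah16}.

To bring in the third set, we add to each sink $\gamma$ a direct edge from every
clause that $\gamma$ \emph{does} satisfy. This edge drains the clause, so the
nodes $\beta$ are left with just the clauses that both $\alpha$ and $\gamma$ fail.
The drained amount is easy to compute and to subtract. Neutralizing a node by a
two-edge path through it is also a known device, used in the $4$-Clique reductions
of Abboud et al.~\cite{AGI19} and Huang et al.~\cite{HLSW23} and in the shortcuts
of~\cite{Dah16}. Our contribution is the observation that applying it to the
clause nodes already proves Theorem~\ref{ST}.

\paragraph*{Comparison with the Original Proof}
The reduction in~\cite[Section~3]{KT18} compares all flow values to one common
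threshold. It builds a three-node gadget for every pair of a middle assignment
$\beta$ and a clause, and its analysis includes a cut made of seven families of
nodes, whose capacity is bounded case by case. We let the threshold depend on the
pair $(\alpha,\gamma)$, and then neither the gadgets nor the case analysis is
needed (see Table~\ref{Comparison}).

\begin{table}[ht]
\centering
\begin{tabular}{l c c}
\hline\hline
 & \cite{KT18} & This paper\\
\hline
Nodes for each middle assignment $\beta$ & $3m'+1$ & $1$\\
Further nodes for each clause & $3$ & $1$\\
Types of nodes & $10$ & $5$\\
Types of edges & $11$ & $5$\\
\hline\hline
\end{tabular}
\caption{The two networks that prove Theorem~\ref{ST}.}
\label{Comparison}
\end{table}

\section{Reduction from MAX-CNF-SAT to \textsf{ST-Max-Flow}}\label{Reduction}

The following lemma contains the reduction. Theorem~\ref{ST} is then obtained by
choosing the sizes of the three sets of variables.

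\begin{lemma}\label{MainLemma}
Consider a CNF formula with clauses $C_1,\dots,C_{m'}$, whose $n'$ variables are
partitioned into sets $U_1,U_2,U_3$ with $\card{U_1},\card{U_3}\le\card{U_2}$, and
let $W=2^{\card{U_2}}$. Then MAX-CNF-SAT on this formula reduces to $m'$ instances
of \STMF with $\card{S}=2^{\card{U_1}}$ and $\card{T}=2^{\card{U_3}}$, in each of
which the number of nodes, the number of edges, and all capacities are at most
$5m'W$. The reduction takes time $(W+\card{S}\card{T})\poly(n',m')$.
\end{lemma}

\begin{proof}
Let $V_j$ be the set of assignments to $U_j$, so that $\card{V_2}=W$. Throughout,
$\alpha\in V_1$, $\beta\in V_2$ and $\gamma\in V_3$. For a partial assignment $x$,
let $F(x)$ be the set of indices $i\in[m']$ such that $x$ sets no literal of $C_i$
to true. The clauses violated by the full assignment $(\alpha,\beta,\gamma)$ are
then those indexed by
\[
F(\alpha,\beta,\gamma):=F(\alpha)\cap F(\beta)\cap F(\gamma).
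\]

For each $q\in[m']$ we build a graph $G_q$, which will tell us whether some
assignment violates fewer than $q$ clauses. It has a node for every $\alpha$,
every $\beta$, every $\gamma$ and every clause $C_i$, and one more node $h$. The
sources are $S=V_1$, the sinks are $T=V_3$, and the edges are as follows (see
Figure~\ref{Network}).
\[
\begin{array}{l@{\qquad}c@{\qquad}l}
\text{edge} & \text{capacity} & \text{present}\\
\hline
\alpha\to C_i & W  & \text{if } i\in F(\alpha)\\
C_i\to\gamma  & W  & \text{if } i\notin F(\gamma)\\
C_i\to\beta   & 1  & \text{if } i\in F(\beta)\\
\beta\to h    & q  & \text{always}\\
h\to\gamma    & qW & \text{always}
\end{array}
\]
There are at most $3W+m'+1$ nodes and at most $3m'W+2W$ edges, and no capacity
exceeds $m'W$. All three bounds are at most $5m'W$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
    v/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
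\node[v] (a) at (0,0) {$\alpha$};
\node[v] (c) at (3.2,0) {$C_i$};
\node[v] (b) at (6.4,0) {$\beta$};
\node[v] (h) at (8.8,0) {$h$};
\node[v] (g) at (11.2,0) {$\gamma$};
\draw[->] (a) -- node[above] {$W$} node[below] {if $i\in F(\alpha)$} (c);
\draw[->] (c) -- node[above] {$1$} node[below] {if $i\in F(\beta)$} (b);
\draw[->] (b) -- node[above] {$q$} (h);
\draw[->] (h) -- node[above] {$qW$} (g);
\draw[->] (c) to[bend left=42] node[above] {$W$}
    node[below] {if $i\notin F(\gamma)$} (g);
\end{tikzpicture}
\caption{The graph $G_q$, with one node of each type shown. Capacities are written
above the edges.}
\label{Network}
\end{figure}

\begin{claim}\label{Formula}
For all $\alpha$ and $\gamma$, the maximum flow from $\alpha$ to $\gamma$ in $G_q$
has value
\begin{equation}\label{eq:flow}
\flow_q(\alpha,\gamma)=W\cdot\card{F(\alpha)\setminus F(\gamma)}
  +\sum_{\beta\in V_2}\min\bigl\{q,\ \card{F(\alpha,\beta,\gamma)}\bigr\}.
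\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
Let $D=F(\alpha)\setminus F(\gamma)$. Every path from $\alpha$ to $\gamma$ is
either a \emph{short} path $\alpha\to C_i\to\gamma$ with $i\in D$, or a
\emph{long} path $\alpha\to C_i\to\beta\to h\to\gamma$ with
$i\in F(\alpha)\cap F(\beta)$. We give a flow and a cut whose values both equal
the right-hand side of~\eqref{eq:flow}.

\emph{The flow.} Send $W$ units along each short path. For each $\beta$, pick
$\min\{q,\card{F(\alpha,\beta,\gamma)}\}$ indices $i\in F(\alpha,\beta,\gamma)$,
and for each of them send one unit along the long path through $C_i$ and $\beta$.
The picked indices lie outside $D$, so these long paths share no edge with the
short ones. The paths picked for one $\beta$ put at most one unit on each edge
$\alpha\to C_i$ and $C_i\to\beta$, and at most $q$ units on $\beta\to h$ and
$h\to\gamma$. As there are $W$ choices of $\beta$, all capacities are respected.

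\emph{The cut.} Delete the edges $\alpha\to C_i$ with $i\in D$, whose total
capacity is $W\card{D}$. Every remaining path from $\alpha$ to $\gamma$ is long
and has $i\in F(\alpha,\beta,\gamma)$. Now for each $\beta$, delete either the
edge $\beta\to h$ or all the unit edges $C_i\to\beta$ with
$i\in F(\alpha,\beta,\gamma)$, whichever is cheaper. This costs
$\min\{q,\card{F(\alpha,\beta,\gamma)}\}$ for each $\beta$, and leaves no path
from $\alpha$ to $\gamma$.
\end{proof}

The sum in~\eqref{eq:flow} has $W$ terms, each at most $q$. Hence
\[
\flow_q(\alpha,\gamma)<W\bigl(\card{F(\alpha)\setminus F(\gamma)}+q\bigr)
\quad\Longleftrightarrow\quad
\card{F(\alpha,\beta,\gamma)}<q\ \text{ for some }\beta.
\]
By testing the inequality on the left for all $(\alpha,\gamma)\in S\times T$, we
learn whether some assignment violates fewer than $q$ clauses. The answers for all
$q\in[m']$ determine the minimum number of violated clauses, and thus the maximum
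number of satisfied ones. Building the graphs takes time $W\poly(n',m')$, and the
tests take time $\card{S}\card{T}\poly(n',m')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ST}]
Let $r=n'/(1+c_1+c_2)$, and apply Lemma~\ref{MainLemma} with
$\card{U_1}=\lfloor c_1r\rfloor$ and $\card{U_3}=\lfloor c_2r\rfloor$, so that
$r\le\card{U_2}<r+2$. Put $n=5m'W$. Then $2^r\le n\le 20m'2^r$, and in particular
$\card{S}\le n^{c_1}$ and $\card{T}\le n^{c_2}$. Pad each graph with isolated
nodes until it has $n$ nodes, and enlarge $S$ and $T$ arbitrarily to sizes
$\lceil n^{c_1}\rceil$ and $\lceil n^{c_2}\rceil$, ignoring the extra outputs.
Each of the $m'$ instances has at most $n$ edges and capacities in $[n]$, so the
assumed algorithm solves it in time $O(\tau)$, where
\[
\tau:=n^{(1+c_1+c_2)(1-\varepsilon)}\le(20m')^3\cdot 2^{(1-\varepsilon)n'}.
\]

All other work takes time $(n+\card{S}\card{T})\poly(n',m')$. Moreover,
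$n+\card{S}\card{T}=O(\tau)$, because the assumed algorithm has to write its
output and, in the worst case, to read $\Omega(n)$ capacities. (On an $n$-node
path from a source to a sink with all capacities $2$, lowering any one capacity
changes the output.) The total time is therefore
$2^{(1-\varepsilon)n'}\poly(n',m')$.
\end{proof}

\paragraph*{Orthogonal Vectors and Bounded Degree}
Two further features of the lower bound that are noted in~\cite{KT18} carry over.
First, Claim~\ref{Formula} holds for arbitrary sets $F(x)$. If $V_1,V_2,V_3$ are
sets of $0/1$ vectors and $F(x)$ is the support of $x$, then the single graph
$G_1$ decides the $3$-Orthogonal Vectors problem, namely, whether some
$F(\alpha,\beta,\gamma)$ is empty. Second, the degrees can be made constant by
routing the edges into each node, and the edges out of it, through binary trees
whose new edges have capacity $m'W$. The graph still has size $O(m'W)$, and the
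values $\flow_q(\alpha,\gamma)$ do not change, since none of them exceeds $m'W$.

\end{document}
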